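\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Infinite log-concavity: an elementary proof\\ for Pascal's triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cL$ replace each term $a_k$ of a sequence by
$a_k^2-a_{k-1}a_{k+1}$.  A sequence is {\it infinitely log-concave\/}
if repeated use of $\cL$ never produces a negative term.  McNamara and
Sagan showed by computer that the $n$th row of Pascal's triangle has
this property for $n\le1450$.  Br\"and\'en obtained all $n$ by proving
that $\cL$ preserves polynomials with only negative roots.  His
argument rests on a symmetric function identity, the
Grace--Walsh--Szeg\H{o} Theorem, and the location of the zeros of
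Jacobi polynomials.  We give a short proof of both theorems that uses
no theorem on zeros beyond the Fundamental Theorem of Algebra.  It
consists of a trigonometric integral, one integration by parts, and an
induction.  The same method handles the columns of the triangle.
\end{abstract}

\section{Introduction}

Consider a real sequence $(a_k)=a_0,a_1,a_2,\ldots$, finite or
infinite, with all terms outside its range of indices taken to be
zero.  We write $\cL(a_k)=(b_k)$ for the sequence with terms
$$
b_k=a_k^2-a_{k-1}a_{k+1}.
$$
Following Boros and Moll~\cite[page 157]{bm}, we say that $(a_k)$ is
{\it infinitely log-concave\/} if none of the sequences $\cL^m(a_k)$,
$m\ge1$, has a negative term.  They asked for a proof that the binomial
coefficients have this property.  Our purpose is to give a simple one.

\begin{thm}
\label{row:th}
For every $n\ge0$, the row $\binom{n}{0},\binom{n}{1},\ldots,\binom{n}{n}$
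of Pascal's triangle is infinitely log-concave.
\end{thm}

McNamara and Sagan~\cite[Theorem 2.2]{ms} established this for
$n\le1450$.  They showed that, for nonnegative sequences, the
inequalities $a_k^2\ge\frac{3+\sqrt5}{2}a_{k-1}a_{k+1}$ persist under
$\cL$, and had a computer iterate each row until these held.  They also
proposed a route to all $n$, crediting Lass with the idea of looking at
real roots.  It was to prove the following statement
\cite[Conjecture 7.1]{ms}, which Stanley and Fisk~\cite{fis}
conjectured independently.

\begin{thm}
\label{real:th}
Let $(a_k)$ be a finite nonnegative sequence, not identically zero, and
let $(b_k)=\cL(a_k)$.  If all roots of $\sum_k a_kx^k$ are real, then
$(b_k)$ is nonnegative and all roots of $\sum_k b_kx^k$ are real.
\end{thm}

Theorem~\ref{real:th}, and hence Theorem~\ref{row:th} for all $n$, is
due to Br\"and\'en~\cite[Sections 2 and 3]{bra}.  It has since been
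used by Xie and Zhang~\cite{xz} to settle the corresponding conjecture
for the Boros--Moll polynomials.  Br\"and\'en's proof is the simplest
earlier one known to us, and it has three steps.  A counting argument
gives an identity between elementary symmetric functions, with Catalan
numbers as coefficients.  The Grace--Walsh--Szeg\H{o} Theorem then
reduces the problem to the case of equal roots.  In that case one gets
the Narayana polynomials, whose zeros are located by expressing them
through Jacobi polynomials.  A variant in~\cite[Section 4]{bra} uses
Malo's Theorem for the third step, but keeps the first two.

We retain Br\"and\'en's idea of writing $x=z^2$ and using the fact
that $z\mapsto z+1/z$ preserves the right half-plane.  In place of his
first step, we integrate a product against $\sin^2\theta$.  In place of
the second and third, we use a recursion, equation~\eqref{rec} below,
each term of which has positive real part.  This recursion is the new
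ingredient.  The device of carrying a ratio through an induction while
confining it to a half-plane is an old one, familiar from the work of
Heilmann and Lieb~\cite{hl} on matching polynomials.

The next section contains the whole proof of both theorems.
Section~\ref{col}, which is not needed for them, applies the same lemma
to the columns of Pascal's triangle.

\section{The rows of Pascal's triangle}
\label{row}

We begin by finding what $\cL$ does to generating functions.  Let
$(a_k)$ be finite, let $(b_k)=\cL(a_k)$, and put
$$
p(x)=\sum_k a_kx^k \qquad\mbox{and}\qquad q(x)=\sum_k b_kx^k.
$$
Since $\sin^2\theta=(2-e^{2i\theta}-e^{-2i\theta})/4$, the integral
$\frac1\pi\int_0^{2\pi}e^{id\theta}\sin^2\theta\,d\theta$ is $1$ for
$d=0$, is $-1/2$ for $d=\pm2$, and is $0$ for all other integers $d$.
So integrating $\sum_{j,l}a_ja_lz^{j+l}e^{i(j-l)\theta}$ term by term
against this weight gives
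\begin{equation}
\label{int}
q(z^2)=\frac1\pi\int_0^{2\pi}
p(ze^{i\theta})\,p(ze^{-i\theta})\sin^2\theta\,d\theta.
\end{equation}

The product $p(ze^{i\theta})p(ze^{-i\theta})$ is a polynomial in
$\cos\theta$.  This leads us to define, for any complex polynomial
$f=f(t)$,
$$
I(f)=\frac1\pi\int_0^{2\pi}f(\cos\theta)\sin^2\theta\,d\theta.
$$
The map $I$ is linear and $I(1)=1$.  Also, the derivative of
$f(\cos\theta)\sin^3\theta$ has integral zero over $[0,2\pi]$, which
says that
\begin{equation}
\label{parts}
3I(tf)=I\bigl((1-t^2)f'\bigr).
\end{equation}
This is the standard integration by parts formula for the semicircle
distribution.  Taking $f=1$ shows that $I(t)=0$.

To locate the roots of $q$, we need a condition ensuring that
$I(f)\ne0$.  Now $I((t+w)f)=I(tf)+wI(f)$, so the effect of one more
linear factor is governed by the ratio $I(tf)/I(f)$.  We therefore
include this ratio in the statement.

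\begin{lem}
\label{half:le}
Let $f(t)=(t+w_1)\cdots(t+w_n)$, where $n\ge0$ and $\re w_j>0$ for all
$j$.  Then
$$
I(f)\ne0 \qquad\mbox{and}\qquad \re\frac{I(tf)}{I(f)}\ge0.
$$
\end{lem}

\begin{proof}
We induct on $n$.  The case $n=0$ holds because $I(1)=1$ and $I(t)=0$.
For $n\ge1$, let $f_j=f/(t+w_j)$.  By induction $I(f_j)\ne0$, and the
number $\mu_j=I(tf_j)/I(f_j)$ has $\re\mu_j\ge0$.  Thus
$\re(w_j+\mu_j)>0$, and for every $j$ we have
\begin{equation}
\label{nonzero}
I(f)=(w_j+\mu_j)I(f_j)\ne0.
\end{equation}

For the second assertion, note that $f'=\sum_j f_j$ and
$nf=\sum_j(t+w_j)f_j$, so that
$$
(1-t^2)f'+ntf=\sum_{j=1}^n(1+w_jt)f_j.
$$
Applying $I$ and using~\eqref{parts}, we get
$(n+3)I(tf)=\sum_j(1+w_j\mu_j)I(f_j)$.  By~\eqref{nonzero}, division by
$I(f)$ turns this into
\begin{equation}
\label{rec}
\frac{I(tf)}{I(f)}=\frac1{n+3}\sum_{j=1}^n\frac{1+w_j\mu_j}{w_j+\mu_j}.
\end{equation}
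Each summand has positive real part, as one sees by writing
$$
\frac{1+w\mu}{w+\mu}
=\frac{\overline{w}+\overline{\mu}+|\mu|^2w+|w|^2\mu}{|w+\mu|^2}.
$$
This completes the induction.
\end{proof}

\begin{prop}
\label{prod:pr}
If $p(x)=\prod_{j=1}^n(1+r_jx)$ with all $r_j>0$, then
$q(x)=\prod_{j=1}^n(1+s_jx)$ with all $s_j>0$.
\end{prop}

\begin{proof}
A complex number outside $(-\infty,0]$ can be written as $z^2$ with
$\re z>0$.  For such a $z$ we have
$$
(1+r_jze^{i\theta})(1+r_jze^{-i\theta})=2r_jz(\cos\theta+w_j),
\qquad w_j=\frac12\left(r_jz+\frac1{r_jz}\right),
$$
and $\re w_j>0$ since $z$ and $1/z$ both have positive real part.  So
by~\eqref{int} and Lemma~\ref{half:le},
\begin{equation}
\label{factored}
q(z^2)=(2z)^nr_1\cdots r_n\,I\bigl((t+w_1)\cdots(t+w_n)\bigr)\ne0.
\end{equation}
Hence all roots of $q$ lie in $(-\infty,0]$.  As $q$ has constant term
$1$ and leading term $a_n^2x^n$, it factors as claimed.
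\end{proof}

\begin{proof}[Proof of Theorems~\ref{row:th} and~\ref{real:th}]
The $n$th row has generating function $(1+x)^n$.  By
Proposition~\ref{prod:pr}, each of its iterates under $\cL$ has a
generating function of the form $\prod_{j=1}^n(1+s_jx)$ with all
$s_j>0$.  Such a product has positive coefficients, which proves
Theorem~\ref{row:th}.

In Theorem~\ref{real:th}, the given polynomial has no positive root.
So it equals $cx^dp(x)$ with $c>0$, $d\ge0$, and $p$ as in the
proposition.  The operator $\cL$ commutes with shifting the index and
is homogeneous of degree two.  Thus the new polynomial is $c^2x^dq(x)$,
which has nonnegative coefficients and only real roots.
\end{proof}

For comparison with~\cite{bra}, we remark that $I\bigl((2t)^{2k}\bigr)$
is the $k$th Catalan number.  So multiplying out the product
in~\eqref{factored} recovers Br\"and\'en's symmetric function identity.
The assertion $I(f)\ne0$ of Lemma~\ref{half:le} is then exactly the
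fact for which he uses the Grace--Walsh--Szeg\H{o} Theorem and the
Jacobi polynomials.  Leaving the product in factored form is what makes
a direct induction available.

\section{The columns of Pascal's triangle}
\label{col}

McNamara and Sagan~\cite[Conjecture 4.1]{ms} predicted that the columns
are infinitely log-concave as well.  Br\"and\'en and Chasse~\cite{bc}
proved this, again by way of the Grace--Walsh--Szeg\H{o} Theorem.  The
next proposition restates, in terms of generating functions, the part
of their Theorem~2.1 that is needed.  We deduce it from
Lemma~\ref{half:le} by a change of variable.  As before, $p$ and $q$
are the generating functions of $(a_k)$ and $\cL(a_k)$, but they are
now power series.

\begin{prop}[\cite{bc}]
\label{col:pr}
Suppose that $n\ge0$ and
$$
p(x)=\frac{\prod_{j=1}^n(1+r_jx)}{(1-x)^{n+3}}
$$
with all $r_j\ge0$.  Then $q(x)$ has the same form, with $2n$ in place
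of $n$.
\end{prop}

\begin{proof}
First let $0<z<1$, so that~\eqref{int} still holds by absolute
convergence.  Reparametrize the unit circle by
$e^{i\theta}=(u+z)/(1+zu)$, where $u=e^{i\phi}$.  Taking imaginary
parts and logarithmic derivatives, respectively, gives
$$
\sin\theta=\frac{1-z^2}{|1+zu|^2}\sin\phi
\qquad\mbox{and}\qquad
d\theta=\frac{1-z^2}{|1+zu|^2}\,d\phi.
$$
With $\alpha_j=1+r_jz^2$ and $\beta_j=(1+r_j)z$, we also have
$$
1-ze^{i\theta}=\frac{1-z^2}{1+zu}
\qquad\mbox{and}\qquad
1+r_jze^{i\theta}=\frac{\alpha_j+\beta_ju}{1+zu}.
$$
The integrand in~\eqref{int} is $|p(ze^{i\theta})|^2\sin^2\theta$.
When we substitute, all powers of $|1+zu|$ cancel and leave
$$
(1-z^2)^{2n+3}q(z^2)
=I\Bigl(\,\prod_{j=1}^n(\alpha_j^2+\beta_j^2+2\alpha_j\beta_jt)\Bigr).
$$
The right side is a polynomial in $z$ of degree at most $4n$ with
constant term $1$.  It is even, since the left side is a power series
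in $z^2$.  Call it $h(z^2)$, so that $q(x)=h(x)/(1-x)^{2n+3}$.

Now evaluate this polynomial at any complex $z$ with $\re z>0$.  Then
$\alpha_j/\beta_j=(z^{-1}+r_jz)/(1+r_j)$ has positive real part, and
hence so does $w_j=(\alpha_j/\beta_j+\beta_j/\alpha_j)/2$.  The $j$th
factor in the product above is $2\alpha_j\beta_j(t+w_j)$ with
$\alpha_j\beta_j\ne0$, so Lemma~\ref{half:le} gives $h(z^2)\ne0$.  Thus
$h$ has only negative roots, degree at most $2n$, and constant term
$1$.  It follows that $h(x)=\prod_{j=1}^{2n}(1+s_jx)$ with all
$s_j\ge0$.
\end{proof}

\begin{thm}[\cite{bc}]
For every $k\ge0$, the column
$\binom{k}{k},\binom{k+1}{k},\binom{k+2}{k},\ldots$ of Pascal's
triangle is infinitely log-concave.
\end{thm}

\begin{proof}
The generating function of the column is $1/(1-x)^{k+1}$.  For $k\ge2$
this has the form in Proposition~\ref{col:pr}, with $n=k-2$ and all
$r_j=0$.  Hence every iterate has that form, and so has nonnegative
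coefficients.  For $k\le1$, observe that $\cL$ sends $(1,2,3,\ldots)$
to $(1,1,1,\ldots)$ and sends the latter to the fixed point
$(1,0,0,\ldots)$.
\end{proof}

\end{document}
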